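\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\ff{\mathfrak f}
\newcommand\ba{\mathbf a}
\newcommand\bp{\mathbf p}
\newcommand\bq{\mathbf q}
\newcommand\bu{\mathbf u}
\newcommand\by{\mathbf y}
\newcommand\bz{\mathbf z}
\newcommand\bff{\mathbf f}
\newcommand\lle{\preccurlyeq}
\newcommand\tr{\operatorname{tr}}
\newcommand\prim{\ \mathrm{prim.}}

\title{The error term in the shifted convolution of $d_3(n)$ and $d(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the asymptotic formula for $\sum_{n\le x}d_3(n)d(n\pm h)$ holds with the error term $O(x^{27/31+\varepsilon})$, uniformly for $h\ll x^{2/3}$. This improves the exponent $8/9$ of Topacogullari. The proof estimates a second moment over the shift by Poisson summation over $2\times3$ matrices.
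\end{abstract}
\maketitle

\section{Introduction}

Let $d(n)$ and $d_3(n)$ count the ordered factorizations of $n$ into two and three factors. This paper is about the correlations
\[ D^+(x;h):=\sum_{n\le x}d_3(n)d(n+h),\qquad D^-(x;h):=\sum_{n\le x}d_3(n+h)d(n),\qquad h\ge1. \]
Their leading term was found by Hooley \cite{Hoo}. Power savings were obtained by Deshouillers \cite{Des} for a smoothed sum and by Heath-Brown \cite{HB1} for $D^-(x;1)$. Bykovski\u{\i} and Vinogradov \cite{BV} announced the exponent $\frac89$, and Topacogullari \cite{T1} proved that
\begin{equation}\label{old}
D^\pm(x;h)=xP_h(\log x)+O\big(x^{\frac89+\varepsilon}\big)\qquad\text{for } h\ll x^{\frac23},
\end{equation}
with a cubic polynomial $P_h$. For a smooth cut-off he obtained the exponent $\frac56+\frac\theta3$, where $\theta=\frac7{64}$ is the Kim--Sarnak bound \cite{Kim}. Related work deals with higher divisor functions \cite{Dra,T2,Wal} and with cusp forms on $\mathrm{GL}(3)$ in place of $d_3$ \cite{Mun,HL}, but we know of no published improvement of \eqref{old}. We prove the following.

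\begin{thm}\label{main}
For $1\le h\ll x^{\frac23}$ we have
\[ D^\pm(x;h)=xP_h(\log x)+O\big(x^{\frac{27}{31}+\varepsilon}\big), \]
where the implied constant depends only on $\varepsilon$.
\end{thm}

Here $\frac{27}{31}=0.8709\ldots<\frac78$. This is close to the exponent $\frac56+\frac\theta3=0.8697\ldots$ of \cite{T1} for the smoothed sum. We do not reach the natural target $\frac56$, which for the smoothed sum follows from Selberg's eigenvalue conjecture.

The exponent in \eqref{old} comes from smoothing the cut-off over an interval of length $x/T$, at a total cost of $x/T+x^{5/6}T^{1/2}$. To do better one needs a new estimate for sums over such short intervals. We bound a short sum by its mean square over $h$, which we split according to the frequency dual to $h$. Both parts can be expressed through linear maps from a lattice of rank three to a lattice of rank two, and in both we apply Poisson summation to this map. At high frequencies the result is a shorter sum of the original kind. At low frequencies the problem is reduced to the distribution of the mass of an Eisenstein series on $\mathrm{SL}_3(\Z)\backslash \mathrm{SL}_3(\R)$.

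Small $T$ and unbalanced factorizations are covered by the estimates of \cite{T1,T2}. Enlarging a positive sum in order to shorten its dual is an idea familiar from the large sieve inequalities of Heath-Brown \cite{HB2} and Young \cite{You}. Lemma \ref{fourier} is an explicit form of the Fourier--Whittaker expansion of a minimal parabolic Eisenstein series. Bounding the mass of such a series by Rankin--Selberg unfolding, as we do in Lemma \ref{mass}, is a device used in much greater generality by Nelson \cite{Nel}.

\section{Prerequisites}

We write $e(t)=e^{2\pi it}$ and $\hat f(\xi)=\int f(y)e(-y\xi)\,dy$. The letter $\varepsilon$ denotes an arbitrarily small positive number, which may change from line to line, and $F\lle G$ means $F\ll x^\varepsilon G$. A quantity is \emph{negligible} if it is $O(x^{-j})$ for every $j$. A smooth function $f(y_1,\dots,y_n)$ is \emph{flat} if it is supported in a box $|y_j|\asymp Y_j$ and all its derivatives with respect to the $\log|y_j|$ are $\lle1$. The variables of a flat function can be separated by Mellin inversion at the cost of a factor $x^\varepsilon$.

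\subsection{Spectral estimates and the large sieve}

\begin{lemma}\label{spectral}
Let $1\le T\le x^{1/7}$ and $0<|h|\ll x^{5/6}$. Let $w$ be smooth and supported in $[\frac12,1]$, with $w^{(\nu)}\ll T^\nu$ for $\nu\ge0$ and $\int|w^{(\nu)}|\ll T^{\nu-1}$ for $\nu\ge1$.

\textup{(i)} The sum $\sum_n w(n/x)d_3(n)d(n+h)$ equals
\[ \int w(y/x)(P_h+P_h')(\log y)\,dy+O\Big(x^{\frac56+\varepsilon}\big(x^{\frac\theta3}+T^{\frac12}\big)\big(1+|h|^{\frac14}x^{-\frac16}\big)\Big). \]

\textup{(ii)} Let $v_1,v_2,v_3$ be supported on numbers of size $A\ge B\ge C$, where $ABC\asymp x$, and suppose that $y^\nu v_j^{(\nu)}(y)\ll1$. Then $\sum_{a,b,c}v_1(a)v_2(b)v_3(c)w(abc/x)d(abc+h)$ equals
\[ \int w(y/x)\mathfrak m(y)\,dy+O\Big(x^{\frac12+\varepsilon}C\big(T^{\frac12}+x^\theta C^{-2\theta}\big)\big(1+|h|^{\frac14}C^{-\frac12}\big)\Big), \]
where $\mathfrak m$ is independent of $w$ and $y^\nu\mathfrak m^{(\nu)}(y)\lle1$.
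\end{lemma}

Part (i) is \cite[(3.1)]{T1}. By \cite[\S3.5]{T1} its main term is the integral of $w$ against a polynomial in logarithms, which is identified by comparison with \eqref{old} as $x\to\infty$. Part (ii) is the second estimate in \cite[Lemma 2.1]{T2}, where $\mathfrak m$ is given explicitly.

We also use the large sieve and its hybrid form \cite{Gal}. If the points $\alpha$ are $\gg Q^{-2}$ apart modulo $1$, then
\begin{gather}
\sum_{|h|\le X}\Big|\sum_\alpha c_\alpha e(h\alpha)\Big|^2\ll(X+Q^2)\sum_\alpha|c_\alpha|^2,\label{ls1}\\
\int_{-T}^T\sum_\alpha\Big|\sum_{n\asymp X}c_nn^{it}e(n\alpha)\Big|^2dt\ll(TQ^2+X)\sum_n|c_n|^2.\label{ls2}
\end{gather}

\subsection{Oscillatory integrals}

Let $\delta>0$ be a sufficiently small constant and $x^\varepsilon\le T\le x$. We consider functions depending on a parameter $\tau=(\tau_1,\tau_2)=(t,-t)+O(\delta T)$, where $|t|\asymp T$. A \emph{wave} with amplitude $\mathcal A$, sizes $Y_j$ and frequencies $\ell_j$ is a function
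\[ \mathcal A\,f(y_1,\dots,y_n)\,e\Big(T\varphi_0(\tau/T)+\sum_j\ell_j\log|y_j/Y_j|+T\varphi_1(y,\tau/T)\Big). \]
Here the $\ell_j$ are fixed linear forms in $\tau$. The function $f$ is supported in a single orthant and is flat, also in $\tau$ and in any further parameters. The functions $\varphi_0,\varphi_1$ are real, and their derivatives in $\tau/T$ and $\log|y_j|$ are $O(1)$ and $O(\delta)$ respectively. These constants, and those describing the support in $y$, do not depend on $\delta$.

\begin{lemma}\label{wave}
\textup{(i)} If $|\ell_1|\asymp T$, then the Fourier transform of a wave in $y_1$ is, up to a negligible Schwartz function, a wave with $(\mathcal A,Y_1,\ell_1)$ replaced by $(\mathcal AY_1T^{-1/2},T/Y_1,-\ell_1)$. Its phase is the critical value of the phase of the integrand.

\textup{(ii)} Suppose that a change of variables is, in logarithmic coordinates, an invertible linear map plus a map all of whose derivatives are $O(\delta)$. Then it takes waves to waves, and sizes and frequencies transform as under the linear map.
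\end{lemma}

\begin{proof}
Part (ii) is clear. In (i) the integrand has a single stationary point $y_1=(1+O(\delta))\ell_1/\xi$, where the second derivative of the phase is of size $T/Y_1^2$. So the claim follows from stationary phase with parameters \cite{KPY} if $|\xi|\asymp T/Y_1$, and from integration by parts otherwise.
\end{proof}

\subsection{Lattices and flags}

Let $X_n$ be the space of unimodular lattices in $\R^n$ with its invariant probability measure, and let $\E_w$ denote the invariant average over the lattices in which $w$ is a primitive vector. Siegel's unfolding \cite{Sie} gives
\begin{equation}\label{siegel}
\int_{X_n}\sum_{w\in\Lambda\prim}f(\Lambda,w)\,d\Lambda=\frac1{\zeta(n)}\int_{\R^n}\E_wf(\cdot,w)\,dw .
\end{equation}
If $f$ is a Schwartz function on $\R^2$ with $\int f=0$, the inner product formula for incomplete Eisenstein series (see \cite[\S4]{AM}) gives
\begin{equation}\label{variance}
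\int_{X_2}\Big|\sum_{w\in L\prim}f(w)\Big|^2dL\ll\int|f|^2.
\end{equation}

A \emph{flag} of $\Lambda\in X_3$ is a pair of non-zero vectors $y\in\Lambda^*$, $z\in\Lambda$ with $y\cdot z=0$. Its weight $\sigma(y,z)$ is the sum of all $j\ge1$ with $y/j\in\Lambda^*$ and $z/j\in\Lambda$. When $y_3\ne0$ we use the coordinates
\[ y=c\,(\bp,1),\qquad z=(\bz,-\bp\cdot\bz),\qquad \bp,\bz\in\R^2. \]
The $\mathrm{SL}_3(\R)$-invariant measure on real flags is $|c|\,d\bp\,d\bz\,dc$. For a smooth and rapidly decreasing function $\Phi$ of a real flag, and for $j=1,2$, put
\[ \mathcal K_j\Phi(\bq,a,b,c):=|c|\iint\Phi(\bp,\bz,c)\,e(-\bp\cdot\bq-as)\,d\bp\,ds, \]
where $\bz$ is determined by $z_j=sq_j$ and $\det(\bq,\bz)=bc$. Since $d\bz=|c|\,ds\,db$, this is an isometry into $L^2(d\bq\,d\ba)$, where $\ba=(a,b,c)$.

Every $\Lambda\in X_3$ which meets the third axis non-trivially has the form
\[ \Lambda(L_1,\bu):=\{(\bz,\,j/r-\bu\cdot\bz):\ \bz\in L_1,\ j\in\Z\}, \]
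where $L_1\subset\R^2$ is a lattice of covolume $r>0$ and $\bu\in\R^2/r^{-1}L_1^*$. We call such lattices \emph{vertical}. Varying $\bu$ translates the coordinate $\bp$ of all flags. Finally, let
\[ \beta_m(\ba):=d\Big(\gcd\Big(m,a,b,c,\frac{ab}m,\frac{ac}m,\frac{bc}m,\frac{abc}{m^2}\Big)\Big) \]
if these eight numbers are integers, and $\beta_m(\ba):=0$ otherwise. Note that $\beta_m$ is symmetric in $a,b,c$, and that $\beta_1=1$ on $\Z^3$.

\begin{lemma}\label{fourier}
Consider the sum of $\sigma(y,z)\Phi(y,z)$ over the flags of $\Lambda(L_1,\bu)$ with $y_3\neq0$ as a function of $\bu$. Let $(\bff,\bff')$ be a positively oriented basis of $L_1$ with $f_j\ne0$, and let $m\ge1$. Then the Fourier coefficient at $\bq=rm\bff$ is
\[ r^3m\sum_{\ba\in\Z^3,\ c\ne0}\beta_m(\ba)\,e\Big(\frac{abc}{m^2}\frac{f_j'}{f_j}\Big)\,\mathcal K_j\Phi(\bq,r\ba). \]
\end{lemma}

\begin{proof}
For $\bu=0$ we have $y=(\by,rc)$ with $\by\in L_1^*$ and $c\in\Z$. If $\hat\Phi$ denotes the Fourier transform in $\bp$, the coefficient is therefore
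\[ r^3\sum_{c\ne0}\sum_{\bz\in L_1}\hat\Phi(\bq,\bz,rc)\sum_{\substack{\by\bmod c\\ \by\cdot\bz\equiv0\,(c)}}\sigma(y,z)\,e\Big(\frac{m\bff\cdot\by}c\Big). \]
We open $\sigma$ and detect the congruence by additive characters. This shows that the inner sum is $|c|$ times the number of pairs $(l,\nu)$ with $l\mid(c,\bz)$, $\nu\bmod c/l$ and $m\bff\equiv\nu\bz/l\pmod{c/l}$. These pairs describe the left divisors of determinant $|c|$, in Hermite form, of the integer matrix with rows $\bz$ and $m\bff$. By the Smith normal form there are equally many right divisors. So we are counting the sublattices of index $|c|$ in $L_1$ which contain $\bz$ and $m\bff$.

The sublattices of this index containing $m\bff$ have the bases $l\bff$, $\nu\bff+(c/l)\bff'$, where $l\mid(m,c)$ and $\nu$ runs modulo $l$. Write $\bz=(il+b'\nu)\bff+(b'c/l)\bff'$. Then $\det(\bq,\bz)=r^2bc$ with $b=mb'/l$, and
\[ s=\frac1{rm}\Big(il+b'\nu+\frac{b'c}l\frac{f'_j}{f_j}\Big). \]
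Poisson summation in $i$ produces the factor $rm/l$, the frequencies $ra$ with $a=ma'/l$, $a'\in\Z$, and the phase $e(a'b'\nu/l+abcf_j'/(m^2f_j))$. The sum over $\nu$ gives a factor $l$ and the condition $l\mid a'b'$. The number of $l\mid(m,c)$ with $m\mid la$, $m\mid lb$ and $m^2\mid lab$ is $\beta_m(\ba)$, as one sees by comparing $p$-adic valuations.
\end{proof}

\section{Proof of Theorem \ref{main}}

Since $D^-(x;h)$ differs from $\sum_{h<n\le x}d_3(n)d(n-h)$ by $O(hx^\varepsilon)$, we treat both sums at once by allowing $h$ to be negative.

\subsection{Reduction to short sums}

Fix an even smooth function $\psi_0$ which is supported in $[-2,2]$ and equals $1$ on $[-1,1]$, and put
\[ U_T(y):=\int_{T\log(y/x)}^\infty\hat\psi_0(u)\,du . \]
Let $T_0=x^{1/14}$ and $T_1=2^jT_0\asymp x^{4/31}$. Replacing the condition $n\le x$ by the weight $U_{T_1}(n)$ causes an error $\lle x^{27/31}$. In the sum with weight $U_{T_0}$ we discard the terms $n\ll x^{27/31}$, insert a smooth partition of unity and apply Lemma \ref{spectral}(i). The moments of $\hat\psi_0$ of positive order vanish, and $\frac56+\max(\frac1{28},\frac\theta3)<\frac{27}{31}$. Hence this sum is $xP_h(\log x)+O(x^{27/31+\varepsilon})$.

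It remains to treat the differences $U_{2T}-U_T$ for $x^{1/14}\le T\ll x^{4/31}$. Each is a sum of $O(1)$ functions
\begin{equation}\label{omega}
\omega(y)=\frac1T\int\varphi\Big(\frac\tau T\Big)e\Big(\tau\log\frac yx\Big)d\tau,
\end{equation}
where $\varphi$ is smooth and supported in an interval of length $\delta$ inside $\{\frac12\le|u|\le5\}$. We set
\[ H:=x/T, \]
so that $\omega(y)$ is negligible unless $|y-x|\lle H$.

To decompose $d_3$ we use the operator
\[ \mathcal D:=(a\partial_a-b\partial_b)(b\partial_b-c\partial_c)(a\partial_a-c\partial_c), \]
which commutes with multiplication by functions of $abc$. It maps the function $\frac1{12}\log\frac ab\log\frac bc\log\frac ac$ to $1$. If we split this function by a dyadic partition of unity in $a,b,c$ and then apply $\mathcal D$, we find that for $n\asymp x$ the value $d_3(n)$ is a sum of $O(\log^2x)$ terms $\sum_{abc=n}V(a,b,c)$. Here
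\begin{equation}\label{V}
V=\mathcal D\tilde V,\qquad \tilde V\text{ flat and supported on }a\asymp A,\ b\asymp B,\ c\asymp C,\qquad ABC\asymp x .
\end{equation}
If $\min(A,B,C)\le x^{1/3}T^{-1/2}$ we apply Lemma \ref{spectral}(ii). The main term is negligible by \eqref{omega}, and the error is $\lle x^{5/6}(T^{1/4}+x^{\theta/3})$, which is acceptable. So we may assume that
\begin{equation}\label{balanced}
x^{\frac13}T^{-1}\ll A,B,C\ll x^{\frac13}T.
\end{equation}

Next let $\eta_0$ be smooth, with $\eta_0(y)+\eta_0(1/y)=1$ and $\eta_0(y)=0$ for $y\ge2$. In terms of Ramanujan sums,
\[ d(n)=2\sum_{q\mid n}\eta_0\Big(\frac q{\sqrt n}\Big)=\sum_q\frac{c_q(n)}q\sum_{j\ge1}\frac2j\,\eta_0\Big(\frac{jq}{\sqrt n}\Big). \]
We split the sum over $q$ dyadically, separate variables, and absorb a flat function of $abc$ into $V$. It then suffices to prove that
\begin{equation}\label{goal}
S(h):=\sum_{a,b,c}V(a,b,c)\,\omega(abc)\sum_q\frac{\eta(q)}q\,c_q(abc+h)\lle x^{\frac{27}{31}},
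\end{equation}
where $\eta$ is flat and supported on $q\asymp Q$, with $1\ll Q\ll x^{1/2}$.

\subsection{The second moment}

We embed $S(h)$ in a family. A \emph{frame} is a triple $\ff=(r,m,\Gamma)$, where $r,m\ge1$ are integers and $\Gamma$ is a sublattice of index $r$ in $rm\Z\times(r^2m)^{-1}\Z$. Thus $\Gamma$ is unimodular and invariant under $(q,u)\mapsto(q,u+q)$. We attach to a primitive vector $v=(q,u)\in\Gamma$ its slope $\alpha=u/q$. The slopes with $q\asymp Q$ are $\gg Q^{-2}$ apart. Define
\begin{gather*}
\lambda_\ff(n):=\sum_{r^3abc=n}\beta_m(\ba)V(r\ba),\qquad F_\ff(\alpha):=\sum_n\lambda_\ff(n)\omega(n)e(n\alpha),\\
\gamma_\ff(n):=\sum_{\substack{v\in\Gamma\prim\\0\le\alpha<1}}\frac{\eta(q)}qe(n\alpha),\qquad \mu(h):=\sum_\ff\Big|\sum_n\lambda_\ff(n)\omega(n)\gamma_\ff(n+h)\Big|^2 .
\end{gather*}
The frame $(1,1,\Z^2)$ shows that $|S(h)|^2\le\mu(h)$. The other frames are there to make a summation formula exact. Since $\lambda_\ff$ is supported on multiples of $r^3m^2$, and since there are $O(r^{1+\varepsilon})$ lattices $\Gamma$ for given $r$ and $m$, we have
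\begin{equation}\label{l2}
\sum_\ff\sum_n|\lambda_\ff(n)|^2\lle x .
\end{equation}
For even $\psi\in C_c^\infty(\R)$, Poisson summation in $h$ gives
\begin{equation}\label{open}
\sum_h\hat\psi(h)\mu(h)=\sum_\ff\sum_{\substack{v_1,v_2\in\Gamma\prim\\0\le\alpha_1<1}}\frac{\eta(q_1)\overline{\eta(q_2)}}{q_1q_2}\,\psi(\alpha_2-\alpha_1)F_\ff(\alpha_1)\overline{F_\ff(\alpha_2)} .
\end{equation}
The following two estimates are proved in Sections \ref{sechigh} and \ref{seclow}.

\begin{prop}\label{high}
Let $T/\delta\le K\le x$, and let $\psi$ be real, even, flat and supported on $|\xi|\asymp K/x$. Then
\[ \sum_h\hat\psi(h)\mu(h)\lle K^4T^2. \]
\end{prop}

\begin{prop}\label{low}
If $T\le x^{2/15}$ and \eqref{balanced} holds, then
\[ \sum_{|h|\le x^\varepsilon H}\mu(h)\lle H^2\Big(1+\frac{T^8}x+\frac{Tx^{2/3}}{Q^2}\Big). \]
\end{prop}

\subsection{Choice of the parameters}

Fix a real even $\psi\in C_c^\infty(\R)$ with $\hat\psi\ge0$ everywhere and $\hat\psi\ge1$ on $[-1,1]$. Put $\Omega:=1+T^8/x\ll x^{1/31}$.

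Suppose first that $Q^2\le Tx^{2/3}$. We use \eqref{open} with the function $\psi(H\xi)$. As $Q^2=o(H)$, only the terms $v_1=v_2$ remain on the right. So Cauchy's inequality and Proposition \ref{low} give
\[ |S(h)|^2\lle Q^2H\big(\Omega+Tx^{2/3}Q^{-2}\big)\ll x^{\frac53}\Omega, \]
which is stronger than \eqref{goal}.

Now let $Q^2>Tx^{2/3}$ and put $K_0:=(x\Omega/T^3)^{1/4}$, so that $T^{5/4}\le K_0\le x^{1/4}$. Since $|h|\le x/K_0$, the quantity $|S(h)|^2$ is at most $x/K_0$ times the sum \eqref{open} formed with $\psi(x\xi/K_0)$. We split this function smoothly into one piece supported on $|\xi|\ll1/(\delta H)$ and $O(\log x)$ pieces to which Proposition \ref{high} applies with $K\ll K_0$. The Fourier transform of the first piece is $\ll_j H^{-1}(1+|h|/H)^{-j}$, so it is covered by Proposition \ref{low}. We obtain
\[ |S(h)|^2\lle\frac x{K_0}\big(H\Omega+K_0^4T^2\big)\ll x^{\frac74}T^{-\frac14}+xT^{\frac{23}4}\ll x^{\frac{54}{31}} \]
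for $x^{1/14}\le T\ll x^{4/31}$. This proves \eqref{goal}, and with it the theorem.

\section{Proof of Proposition \ref{high}}\label{sechigh}

\subsection{Passage to lattices}

Write $n_j=a_jb_jc_j$. For a function $\mathcal W$ let
\begin{multline*}
\mathcal B(\mathcal W):=\sum_\ff\sum_{v_1,v_2}\frac1{|q_1q_2|}\sum_{\ba_1,\ba_2\in r\Z^3}\beta_m\Big(\frac{\ba_1}r\Big)\beta_m\Big(\frac{\ba_2}r\Big)e(n_1\alpha_1+n_2\alpha_2)\\
\times\mathcal W(\ba_1,\ba_2,\alpha_2-\alpha_1,q_1,q_2),
\end{multline*}
where $v_1,v_2\in\Gamma$ are primitive, $0\le\alpha_1<1$ and $k:=\det(v_1,v_2)\ge1$. In \eqref{open} the terms with $\alpha_2<\alpha_1$ are the complex conjugates of those with $\alpha_2>\alpha_1$. We insert \eqref{omega} in the latter and change the sign of $a_2$. They become
\begin{equation}\label{start}
T^{-2}\iint\mathcal B(\mathcal W_\tau)\,d\tau_1\,d\tau_2,\qquad \mathcal W_\tau=f\cdot e\big(\tau_1\log|n_1/x|+\tau_2\log|n_2/x|\big),
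\end{equation}
where $f$ is flat and $\tau=(t,-t)+O(\delta T)$ with $|t|\asymp T$. Here $k\asymp Q^2K/x$, so we may assume that $Q^2\gg x/K$.

For $L\in X_2$ and $W\in C_c^\infty((\R^\times)^8)$ define
\begin{multline*}
\mathcal N_L(W):=\sum_{r,m\ge1}r^3m^2\sum_{[L:L_1]=r}\ \sum_{\bff\in L_1\prim}\ \sum_{\ba_1,\ba_2\in\Z^3}\beta_m(\ba_1)\beta_m(\ba_2)\\
\times e\Big(\frac{n_1f_1'}{m^2f_1}+\frac{n_2f_2'}{m^2f_2}\Big)W(rm\bff,r\ba_1,r\ba_2),
\end{multline*}
where $(\bff,\bff')$ is any positively oriented basis of $L_1$. For $(\varrho,k)=1$ let
\[ L_{k,\varrho}:=k^{-\frac12}\{(q_1,q_2)\in\Z^2:\ q_2\equiv\varrho q_1\ (k)\}. \]
The dual of this lattice is $L_{k,-\bar\varrho}$.

Given $\ff,v_1,v_2$, we send a linear form $\ell$ on $\R^2$ to $k^{-1/2}(\ell(v_1),\ell(v_2))$. This maps $\Gamma^*$ onto some $L_{k,\varrho}$. It maps the forms $q/(rm)$ and $r^2mu$ to a positively oriented basis $(\bff,\bff')$ of a sublattice $L_1$ of index $r$, and $f_j'/f_j=r^3m^2\alpha_j$. For fixed $r,m$ this is a bijection between the data $(\Gamma,v_1,v_2)$ and $(k,\varrho,\bff,\bff')$. Once $L_1$ and $\bff$ are given, the condition $0\le\alpha_1<1$ leaves $r^3m^2$ choices for $\bff'$. Hence, with $\xi:=1/(q_1q_2)$,
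\begin{equation}\label{BN}
\mathcal B(\mathcal W)=\sum_{k\ge1}\ \sum_{\substack{\varrho\,(k)\\(\varrho,k)=1}}\mathcal N_{L_{k,\varrho}}(W_k),\qquad W_k(\bq,\ba_1,\ba_2):=\frac{|\xi|}k\,\mathcal W(\ba_1,\ba_2,\xi,\sqrt k\,\bq).
\end{equation}

\subsection{Use of the Poisson summation formula}

A \emph{configuration} over $L$ consists of a lattice $\Lambda\in X_3$, two flags $(y_1,z_1)$, $(y_2,z_2)$ of $\Lambda$, and a real $2\times3$ matrix $M$ with $M\Lambda\subset L$. We count configurations modulo $\mathrm{SL}_3(\R)$, with the weight $\sigma(y_1,z_1)\sigma(y_2,z_2)$.

If $M$ has rank two, we can move it to the projection onto the first two coordinates. Then $\Lambda=\Lambda(L_1,\bu)$ with $L_1=M\Lambda$, and the only freedom left is to vary $\bu$. Thus $\bp:=\bp_1-\bp_2$, $\bz_j=(z_{j1},z_{j2})$ and $c_j$ are invariants. Let $\Psi$ be the function of these invariants which is related to $W$ by
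\begin{equation}\label{WPsi}
W(\bq,\ba_1,\ba_2)=|c_1c_2|\iiint\Psi\,e(-\bp\cdot\bq-a_1s_1-a_2s_2)\,d\bp\,ds_1\,ds_2,
\end{equation}
where $z_{jj}=s_jq_j$ and $\det(\bq,\bz_j)=b_jc_j$. Then $\mathcal N_L(W)$ is the weighted sum of $\Psi$ over all configurations. Indeed, Poisson summation in $\bp$ over the cosets of $r^{-1}L_1^*$ gives the factor $r^3$, and the sum over each flag is then evaluated as in the proof of Lemma \ref{fourier}.

A second system of invariants consists of $\bz_j=Mz_j$ and
\begin{equation}\label{inv}
\begin{gathered}
\bz_0:=M(y_1\times y_2)=c_1c_2(p_2,-p_1),\\
\Delta_1:=y_1\cdot z_2=c_1\,\bp\cdot\bz_2,\qquad\Delta_2:=y_2\cdot z_1=-c_2\,\bp\cdot\bz_1 .
\end{gathered}
\end{equation}
This change of variables is birational, since $c_1=-\det(\bz_0,\bz_1)/\Delta_2$ and $c_2=\det(\bz_0,\bz_2)/\Delta_1$.

Now fix $\Lambda$ and two flags with $\Delta_1\Delta_2\ne0$. The vectors $y_1\times y_2$, $z_1$, $z_2$ form a basis of determinant $-\Delta_1\Delta_2$, so these data have trivial stabilizer. The dual basis is
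\[ -\frac{z_1\times z_2}{\Delta_1\Delta_2},\qquad\frac{y_2}{\Delta_2},\qquad\frac{y_1}{\Delta_1}. \]
We apply Poisson summation to $M$, which runs over a unimodular lattice in $\R^6$. The dual variable $M'$ satisfies $M'\Lambda^*\subset L^*$. Together with the flags $(z_j,y_j)$ of $\Lambda^*$ it forms a configuration over $L^*$, with $\Delta_1'=\Delta_2$ and $\Delta_2'=\Delta_1$. So the sum of $\Psi$ over the configurations over $L$ equals the sum of
\begin{equation}\label{PsiPsi}
\Psi':=\frac1{(\Delta_1\Delta_2)^2}\iiint\Psi\,e\Big(\frac{\bz_0\cdot\bz_0'}{\Delta_1\Delta_2}-\frac{\bz_1\cdot\bz_2'}{\Delta_2}-\frac{\bz_2\cdot\bz_1'}{\Delta_1}\Big)d\bz_0\,d\bz_1\,d\bz_2
\end{equation}
over the configurations over $L^*$. Let $W'$ correspond to $\Psi'$ under \eqref{WPsi}.

We shall see in a moment that for $W=W_k$ every function in this chain is a wave, up to a negligible Schwartz function of the variables just transformed. All lattices involved have minima $x^{O(1)}$, and there are only $x^{O(1)}$ choices for the variables kept fixed. We may therefore discard the negligible part after each step. In particular no coordinate vanishes, and both $M$ and $M'$ have rank two. We conclude that, up to a negligible error,
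\begin{equation}\label{FE}
\mathcal N_L(W_k)=\mathcal N_{L^*}(W_k')\qquad\text{for }L=L_{k,\varrho}.
\end{equation}

\subsection{The transformed weight}

Let $W$ be a wave in which $\ba_1,\ba_2$ have the sizes $(A,B,C)$ and $q_1,q_2$ have the size $q:=(x/K)^{1/2}$. Suppose that its frequencies are those of
\[ \tau_1\log|n_1|+\tau_2\log|n_2|+\upsilon\log|\xi|,\qquad\upsilon\ll\delta T, \]
and put $\tau_0:=\tau_1+\tau_2$. We invert \eqref{WPsi} by means of Lemma \ref{wave}.

The transforms in $a_j$ give $|s_j|\asymp T/A$. Since $|s_jq_1q_2/(b_jc_j)|\asymp T/K\le\delta$, we have $b_1c_1\approx q_1z_{12}$ and $b_2c_2\approx-q_2z_{21}$, where $\approx$ means equality up to a factor $1+O(\delta)$ as in Lemma \ref{wave}(ii). In the variables $\bq,\bz_j,c_j$, the frequency of $q_j$ is thus $2\tau_j-\upsilon$, that of $z_{jj}$ is $-\tau_j$, those of $z_{12},z_{21}$ are $\tau_1,\tau_2$, and that of $c_j$ is $0$.

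The transforms in $q_j$ give $|p_j|\asymp T/q$. In \eqref{inv} we then have $\Delta_1\approx c_1p_1z_{21}$ and $\Delta_2\approx-c_2p_2z_{12}$, whence $|p_j|\approx|\Delta_1\Delta_2/(z_{0j}z_{12}z_{21})|$. So $\Psi$ is a wave with the following data.
\[ \begin{array}{c|ccccc}
 &z_{0j}&z_{jj}&z_{12}&z_{21}&\Delta_j\\ \hline
\text{size}&C^2T/q&Tq/A&BC/q&BC/q&KTC/A\\
\text{frequency}&2\tau_j-\upsilon&-\tau_j&\tau_1+2\tau_0-2\upsilon&\tau_2+2\tau_0-2\upsilon&2\upsilon-2\tau_0
\end{array} \]

For $W=W_k$ we have $\upsilon=0$. The six variables transformed in \eqref{PsiPsi} all have frequencies of size $T$. By Lemma \ref{wave}, $\Psi'$ is a wave in which
\[ z'_{0j},\quad z'_{11},\quad z'_{22},\quad z'_{12},\quad z'_{21},\quad\Delta'_j \]
have the frequencies
\[ -2\tau_j,\quad-\tau_2-2\tau_0,\quad-\tau_1-2\tau_0,\quad\tau_2,\quad\tau_1,\quad2\tau_0, \]
and the sizes $K^2T^2q/A^2$ for $z'_{0j}$, $T^2C/q$ for $z'_{jj}$ and $KTC/q$ for $z'_{12},z'_{21}$. These are again the data of the table, with the same $K$ and $T$ and with
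\begin{gather*}
(A',B',C')=(KT)^2\Big(\frac1C,\frac1B,\frac1A\Big),\qquad x'=\frac{(KT)^6}x,\qquad q'=\Big(\frac{x'}K\Big)^{\frac12},\\
\tau_1'=2\tau_1+3\tau_2,\qquad\tau_2'=3\tau_1+2\tau_2,\qquad\upsilon'=6\tau_0 .
\end{gather*}
Reversing the steps that led to the table, we see that $W_k'$ is a wave with these parameters. It depends on the real parameter $k$ only through its flat factor.

The map $W\mapsto W'$ is an isometry, because
\[ |c_1c_2|\,d\bp\,dc_1\,dc_2=|\Delta_1\Delta_2|^{-1}d\bz_0\,d\Delta_1\,d\Delta_2 . \]
In Lemma \ref{wave}(i) the product $\mathcal A^2Y_1$ is preserved. It follows that $\mathcal A^2q^2x^2$ is preserved by the whole chain, so the amplitude is multiplied by $(x/x')^{3/2}$.

Finally, each step is equivariant under the torus of dimension five which rescales $y_1,z_1,y_2,z_2$ and acts on $\R^2$ by diagonal matrices of determinant one. On the variables of $W$ its invariants are $n_1,n_2,\xi$. The phase of $W_k$ is invariant, and invariance passes to critical values. So the phase of $W'_k$ depends only on $n_1,n_2,\xi$ and $\tau$. With $\xi_0:=K/x'$ it is
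\begin{equation}\label{phase}
\Sigma=T\varphi_0(\tau/T)+\tau_1'\log\Big|\frac{n_1}{x'}\Big|+\tau_2'\log\Big|\frac{n_2}{x'}\Big|+6\tau_0\log\Big|\frac\xi{\xi_0}\Big|+T\varphi_1 .
\end{equation}
Now \eqref{BN} and \eqref{FE} give, up to a negligible error,
\begin{equation}\label{dual}
\mathcal B(\mathcal W_\tau)=(x/x')^{\frac12}\,\mathcal B\big(f'e(\Sigma)\big),
\end{equation}
where $f'$ is flat and supported on $|n_j|\asymp x'$, $|\xi|\asymp\xi_0$ and $|q_j|\asymp Q':=Q(x'/x)^{1/2}$.

\subsection{Use of the large sieve}

We insert \eqref{dual} into \eqref{start}, separate the variables in $f'$, and undo the Poisson summation in $h$. This leaves us with expressions
\begin{equation}\label{dualsum}
\Big(\frac x{x'}\Big)^{\frac12}\sum_\ff\sum_h\sum_{n_1,n_2}\lambda_{\ff,1}(n_1)\gamma_{\ff,1}(n_1-h)\,\lambda_{\ff,2}(n_2)\gamma_{\ff,2}(n_2+h)\,\kappa_h(n_1,n_2).
\end{equation}
Here $\lambda_{\ff,j}$ and $\gamma_{\ff,j}$ are formed like $\lambda_\ff$ and $\gamma_\ff$, with flat weights at the sizes $x'$ and $Q'$, and
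\[ \kappa_h(n_1,n_2)=T^{-2}\iiint f(n_1,n_2,\xi,\tau)\,e(\Sigma-h\xi)\,d\xi\,d\tau_1\,d\tau_2 \]
with $f$ flat. Integration by parts shows that $\kappa_h$ is negligible unless $|h|\xi_0\ll\delta T$, in which case $h\xi$ can be absorbed into $T\varphi_1$.

Consider the Mellin transform $\int\kappa_h\,e(-\nu\log|n_1/x'|)\,d\log|n_1|$, which is negligible unless $\nu=-t+O(\delta T)$. It is an oscillatory integral with large parameter $T$ in the four variables $\tau_1/T$, $\tau_2/T$, $\log|\xi|$, $\log|n_1|$. By \eqref{phase} the Hessian is
\[ \begin{pmatrix}O(1)&J\\ J^t&0\end{pmatrix}+O(\delta),\qquad J=\begin{pmatrix}6&2\\6&3\end{pmatrix}. \]
So there is a single stationary point, it is non-degenerate, and it satisfies $\tau=(-\nu,\nu)+O(\delta T)$, also after differentiation in $\nu/T$ and $\log|n_2|$. The integral therefore equals $\xi_0T^{-2}f(\nu,n_2)e(\Sigma_1(\nu,n_2))$ with a new flat function $f$, and
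\[ \frac{\partial^2\Sigma_1}{\partial\nu\,\partial\log|n_2|}=-1+O(\delta). \]
By H\"ormander's theorem \cite{Hor}, the kernel $\kappa_h$ defines an operator of norm $\lle\xi_0T^{-2}$ on $L^2(d\log|n|)$. Its Mellin transform in either variable is negligible outside a range of length $O(T)$. Hence \eqref{dualsum} is
\[ \lle\Big(\frac x{x'}\Big)^{\frac12}\frac{\xi_0}{T^2}\max_j\sum_\ff\sum_{h\ll T/\xi_0}\int_{\nu\ll T}\Big|\sum_n\lambda_{\ff,j}(n)\gamma_{\ff,j}(n+h)|n|^{i\nu}\Big|^2d\nu . \]
By \eqref{ls1}, \eqref{ls2} and \eqref{l2}, the sum over $\ff$ is
\[ \lle Q'^{-2}\Big(\frac T{\xi_0}+Q'^2\Big)(TQ'^2+x')\,x'\ll Tx'^2, \]
because $1/\xi_0\ll Q'^2\ll x'$ and $K\ge T$. So \eqref{dualsum} is $\lle(xx')^{1/2}K/T=K^4T^2$, as claimed.

\section{Proof of Proposition \ref{low}}\label{seclow}

Throughout this section $e_1,e_2,e_3$ is the standard basis, and
\[ N:=x^{\frac13}/T,\qquad N_1:=N/T\ge T^{\frac12},\qquad\rho:=Q/\sqrt H\ll T^{\frac12},\qquad\mathcal E:=H^2/T^2 . \]

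\subsection{An Eisenstein series}

Let $\chi$ be a bump function of width $N^{3/2}=\sqrt H/T$ which equals $1$ on the disc of this radius around $(\sqrt H,0)$. Define $\Phi_1$ by
\[ \mathcal K_1\Phi_1(\bq,\ba)=\chi(\bq)V(\ba)\omega(abc). \]
With $g_0=\operatorname{diag}(N^{1/2},N^{1/2},N^{-1})$ we put $\Phi(y,z):=\Phi_1(g_0^{-1}y,g_0z)$ and
\[ \phi(\Lambda):=\sum_{\text{flags of }\Lambda}\sigma(y,z)\Phi(y,z). \]
Fourier inversion gives, with $b=\det(\bq,\bz)/c$,
\[ \Phi_1(\bp,\bz,c)=\iint\frac{\chi(\bq)}{bc^2}\,V\Big(\frac n{bc},b,c\Big)\,\omega(n)\,e\Big(\bp\cdot\bq+\frac{nz_1}{q_1\det(\bq,\bz)}\Big)dn\,d\bq . \]
Put $Y:=TCx^{-1/3}$ and $Z:=Tx^{1/3}/A$. Then $\Phi$ vanishes unless $|y|\gg Y$ and $|z|\gg Z$. We substitute $n=x+Hn'$ and $\bq=(\sqrt H,0)+N^{3/2}\bq'$ and integrate by parts in $n'$ and $\bq'$. Up to a negligible Schwartz function this gives
\[ \Phi=\frac{\mathcal E^{1/2}}{YZ}\,e\Big(Tp_1+T\frac{z_1}{z_2}\Big)f\Big(\bp,\frac\bz Z,\frac cY\Big), \]
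where $c\asymp Y$, $z_2\asymp Z$, and the Schwartz seminorms of $f$ are $\lle1$. Let $E_y,E_z$ be the Euler operators in $y$ and $z$. If $E$ is a fixed polynomial in these, and $\mathsf X$ is a product of $\nu$ fixed elements of $\mathfrak{sl}_3(\R)$, it follows that
\begin{equation}\label{Phi}
E\mathsf X\Phi\lle T^\nu\,\frac{\mathcal E^{1/2}}{YZ}\Big(\frac{|y|}Y+\frac Y{|y|}+\frac{|z|}Z+\frac Z{|z|}\Big)^{-j}\qquad\text{for every }j .
\end{equation}

Under $\mathcal K_1$ the operators $E_y+1$ and $E_z+1$ become $c\partial_c-b\partial_b$ and $b\partial_b-a\partial_a$. So by \eqref{V},
\begin{equation}\label{walls}
\Phi=(E_y+1)(E_z+1)(E_y+E_z+2)\tilde\Phi,
\end{equation}
where $\tilde\Phi$ also satisfies \eqref{Phi}. As $V$ vanishes near $b=0$ and near $a=0$, we have moreover
\begin{equation}\label{meanzero}
\int_{y\perp z}\Phi(y,z)\,dy=0,\qquad\int_{z\perp y}\Phi(y,z)\,dz=0 .
\end{equation}

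For a cyclic permutation $\pi$ of $a,b,c$, let $\Phi_\pi$ be formed from $V\circ\pi$ in the same way. It has the same properties, and by \eqref{balanced} its parameters $Y,Z$ are $\gg1$ for every $\pi$. Put
\[ \Phi_\pi^+(y,z):=\sum_{i,j\ge1}\Big(\sum_{l\mid(i,j)}l\Big)\Phi_\pi(iy,jz). \]
For primitive $w\in\Lambda$, let $\phi_w(\Lambda)$ be the average of $\phi(g\Lambda)$ over the maps $g:z\mapsto z+(u\cdot z)w$ with $u\perp w$. For primitive $v\in\Lambda^*$ define $\phi_v(\Lambda)$ likewise, using the maps $z\mapsto z+(v\cdot z)u$ with $u\perp v$. These are the constant terms of $\phi$ along the maximal parabolic subgroups.

\begin{lemma}\label{const}
The functions $\Phi_\pi^+$ satisfy \eqref{Phi} and \eqref{meanzero}, and
\[ \phi_w(\Lambda)=\sum_{\pi,\pm}\ \sum_{y\in\Lambda^*\cap w^\perp\prim}\Phi_\pi^+(y,\pm w),\qquad \phi_v(\Lambda)=\sum_{\pi,\pm}\ \sum_{z\in\Lambda\cap v^\perp\prim}\Phi_\pi^+(\pm v,z). \]
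\end{lemma}

\begin{proof}
Let $\Phi_{\pi,s}(y,z)=\iint\Phi_\pi(t_1y,t_2z)t_1^{s_1-1}t_2^{s_2-1}\,dt_1\,dt_2$. The corresponding transform of $\Phi_\pi^+$ is $\zeta(s_1)\zeta(s_2)\zeta(s_1+s_2-1)\Phi_{\pi,s}$. This is entire by \eqref{walls}, and the first claim follows on shifting contours.

The sum of $\sigma\,\Phi_{\pi,s}$ over all flags is a minimal parabolic Eisenstein series $\mathsf E_\pi(s)$. It converges for $\operatorname{Re}s_j>2$ and continues meromorphically, and $\phi$ is the integral of $\mathsf E_{\mathrm{id}}(s)$ over $\operatorname{Re}s_j=3$. Under $\mathcal K_1$, the transform above becomes the Mellin transform along the fibres of $\ba\mapsto abc$. So on vertical lattices Lemma \ref{fourier} expresses $\mathsf E_\pi(s)$ as a finite sum. Since $\beta_m$ is symmetric and vertical lattices are dense, we find that $\mathsf E_{\mathrm{id}}(s)=\mathsf E_\pi(s_\pi)$, where $s\mapsto s_\pi$ is the corresponding element of the Weyl group.

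The constant term of $\mathsf E_{\mathrm{id}}(s)$ at $w$ is a sum of three terms, which for generic $s$ have different degrees of homogeneity under the centre of the Levi subgroup. One of them is the subsum over the flags with $z\in\Z w$ (see \cite[II.1.7]{MW}, and \cite{Lap} for smooth sections). The same holds for each $\mathsf E_\pi(s_\pi)$. Comparing degrees, we see that the three terms are the subsums of the three series $\mathsf E_\pi(s_\pi)$.

The subsum of $\mathsf E_\pi(s)$ is $\zeta(s_2)\zeta(s_1+s_2-1)$ times the sum of $\Phi_{\pi,s}(y,\pm w)$ over all non-zero $y\in\Lambda^*\cap w^\perp$. By Poisson summation in $y$, together with \eqref{meanzero} and \eqref{walls}, it is entire and decays rapidly in vertical strips. We may therefore move the contour of each term into its own region of convergence, which gives the formula for $\phi_w$. The proof for $\phi_v$ is the same.
\end{proof}

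\subsection{Distribution of the mass}

Let $\phi^*(\Lambda)$ be the supremum of $|\phi(g\Lambda)|$ over $g=1+O(1/T)$. For $f\ge0$ let $f^*(w)$ be the supremum of $f(tgw)$ over $\frac12\le t\le2$ and $g=1+O(1/T)$.

\begin{lemma}\label{mass}
Let $f\ge0$ be supported on $x^{-O(1)}\le|w|\le x^{O(1)}$. Then
\[ \int_{X_3}\phi^*(\Lambda)^2\sum_{w\in\Lambda\prim}f(w)\,d\Lambda\lle\mathcal E\int_{\R^3}f^*(w)\Big(1+\frac1{|w|}\Big)dw . \]
The same holds with the sum taken over $\Lambda^*$.
\end{lemma}

\begin{proof}
We use only \eqref{Phi}, \eqref{meanzero} and Lemma \ref{const}. These are symmetric in $y$ and $z$, are unaffected by rotations, and pass to the derivatives $T^{-\nu}\mathsf X\phi$. By Sobolev's inequality and \eqref{siegel}, it is therefore enough to prove that
\begin{equation}\label{massgoal}
\int_1^2\E_{tw}|\phi|^2\,dt\lle\mathcal E\big(1+|w|^{-1}\big)
\end{equation}
for $w$ on the third axis. The lattices in question are the $\Lambda(L_1,\bu)$ with $r=1/|tw|$. We expand $\phi$ in $\bu$. We then expand the coefficient at each $\bq\ne0$ along the shears which fix $\bq$, and call its non-zero modes \emph{generic}. The remaining part of $\phi$ is
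\[ \phi_w+\sum_{v}(\phi_v-\phi_{v,w}), \]
where $v$ runs over the primitive vectors of $\Lambda^*\cap w^\perp$ up to sign, and $\phi_{v,w}$ is the average of $\phi_v$ over $\bu$. All these pieces are orthogonal.

\emph{The generic part.} A flag with $y_3=0$ contributes to the coefficient at $\bq\neq0$ only if $\bz$ is parallel to $\bq$, and is then unaffected by the shears. So the generic modes are the terms with $abc\ne0$ in Lemma \ref{fourier}. Let $W=\mathcal K_1\Phi$. By Parseval's identity and \eqref{siegel}, their mean square is
\[ \frac{r^3}{\zeta(2)}\sum_{m\ge1}\sum_{n\ne0}\int\Big|\sum_{abc=m^2n}\beta_m(\ba)W(\bq,r\ba)\Big|^2d\bq\ll r^3\sum_{m,n}|mn|^\varepsilon\,\mathcal I(r^3m^2n), \]
where $\mathcal I(u):=\sup_{abc=u}\int|W|^2\,d\bq$. Sobolev's inequality along the fibres $abc=u$ involves only the operators $E_y$ and $E_z$. Hence $\int\mathcal I(u)\,du\lle\mathcal E$, by \eqref{Phi} and the isometry of $\mathcal K_1$. Multiplication by $abc$ corresponds to a cubic element of the enveloping algebra, so $\int u^2\mathcal I(u)\,du\le x^{O(1)}$ and the factor $|mn|^\varepsilon$ is harmless. There are $O(|u|/r^3)$ pairs with $m^2|n|\asymp|u|/r^3$. Integrating over $t$, we obtain the bound $\lle\int\mathcal I\lle\mathcal E$.

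\emph{The term $\phi_w$.} The lattice $\Lambda^*\cap w^\perp$ has covolume $\asymp|w|$. By Lemma \ref{const} and \eqref{variance}, the mean square of $\phi_w$ is
\[ \ll\sum_{\pi,\pm}\frac1{|w|}\int_{y\perp w}|\Phi^+_\pi(y,\pm tw)|^2\,dy\lle\sum_\pi\mathcal EZ^{-3}\ll\mathcal E . \]

\emph{The terms $\phi_v$.} Fix $v\perp w$, put $f=\Phi^+_\pi(\pm v,\cdot)$, and let $\tilde f$ be the partial Fourier transform of $f$ in the direction of $w$, in orthonormal coordinates on $v^\perp$. Under the shears fixing $w$, the sum of $f$ over the primitive vectors of $\Lambda\cap v^\perp$ has the Fourier coefficients
\[ r\sum_{k\ne0}\frac{c_{|k|}(l)}{|k|}\,\tilde f\Big(\frac{lr}k,\,k|v|r\Big),\qquad l\ne0 . \]
The arguments lie on the hyperbola with product $l|v|r^2$, and $|c_{|k|}(l)|\le(k,l)$. We apply Sobolev's inequality along this hyperbola and integrate over $t$ as before. The sum of the squares is then $\lle|v|^{-1}\int(|f|^2+|E_zf|^2)$ on average. By \eqref{siegel}, summing over $v$ amounts to integrating over $w^\perp$ with a density $\asymp1/|w|$. In view of \eqref{Phi} the total is $\lle\sum_\pi\mathcal E/(Y|w|)$, and \eqref{massgoal} follows.
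\end{proof}

\subsection{Unfolding}

Choose a function $w_1$ which equals $1$ up to a negligible error on $[-x^{2\varepsilon},x^{2\varepsilon}]$, such that $\hat w_1$ is supported in $[-1,1]$ and has derivatives $\lle1$. For $|h|\le x^\varepsilon H$ we may insert the factor $w_1((n+h-x)/H)$ in the definition of $\mu(h)$. Parseval's identity and Poisson summation then give, up to a negligible error,
\begin{equation}\label{parseval}
\sum_{|h|\le x^\varepsilon H}\mu(h)\le H\sum_\ff\int_0^1|F_\ff(\alpha)|^2\,|G(\Gamma_\alpha)|^2\,d\alpha .
\end{equation}
Here $\Gamma_\alpha:=\{(q/\sqrt H,\sqrt H(u-q\alpha)):(q,u)\in\Gamma\}$, and for $L\in X_2$,
\[ G(L):=\sum_{(v_1,v_2)\in L\prim}\frac{\eta(\sqrt Hv_1)}{v_1}\,\hat w_1\Big(-\frac{v_2}{v_1}\Big)e\Big(T\frac{v_2}{v_1}\Big). \]
Only vectors of length $\asymp\rho$ occur in this sum.

Let $G^*(L)$ be the supremum of $|G(gL)|$ over those $g\in\mathrm{SL}_2(\R)$ for which $g_{21}\ll1$ and the other entries of $g-1$ are $\ll1/T$. Up to the constants, this set is closed under products and inverses. Convolving with a bump function adapted to it, we obtain a smooth function $\Xi$ on $X_2$ with two properties. First, $\Xi(L)\ge|G(gL)|^2$ for $g=1+O(1/T)$. Secondly, its derivatives of order $\nu$ are $\ll T^\nu G^*(L)^2$, and those along the lower triangular unipotent group are $\ll G^*(L)^2$.

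Let $\phi_1(\Lambda)=\phi(g_0^{-1}\Lambda)$ be the series formed with $\Phi_1$, and consider
\[ \mathcal J:=\int_{X_2}\Xi(L^*)\sum_{r\le x}r^{-3}\sum_{[L:L_1]=r}\operatorname*{mean}_\bu|\phi_1(\Lambda(L_1,\bu))|^2\,dL . \]
By Lemma \ref{fourier}, the mean over $\bu$ is the sum of $r^6m^2|\chi(\bq)F_\ff(\alpha)|^2$ over $\bq=rm\bff$. Here $\alpha=f_1'/(r^3m^2f_1)$, and we take for $\Gamma$ the image of $L^*$ under $v\mapsto(v\cdot\bq,\,v\cdot\bff'/(r^2m))$. Then
\[ \Gamma_\alpha=\{(v\cdot\bq/\sqrt H,\ \sqrt Hv_2/q_1):v\in L^*\}, \]
so $\Xi(L^*)\ge|G(\Gamma_\alpha)|^2$ on the support of $\chi$. We interchange the roles of $L$ and $L_1$ and apply \eqref{siegel} to $\bff$. The vector $\bq$ then has the density $(\zeta(2)r^3m^2)^{-1}$, and $\alpha$ is uniformly distributed. As $\int\chi^2\gg H/T^2$, the right side of \eqref{parseval} is $\ll T^2\mathcal J$.

We now transfer $\mathcal J$ to $X_3$. Fix non-negative bump functions $\chi_1$ on $\mathrm{SL}_2(\R)$ and $\chi_2$ on $\R^3$. For a matrix $M=N^{1/2}t\,g\,(1_2\mid\mathbf t)$, with $t>0$, $g\in\mathrm{SL}_2(\R)$ and a column $\mathbf t\in\R^2$, put
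\[ \Upsilon_L(M):=\chi_1(g)\,\Xi(g^tL^*)\,\chi_2\big(T(t-1),T\mathbf t\big),\qquad\Theta(\Lambda):=\int_{X_2}\ \sum_{\substack{M\Lambda\subset L\\ [L:M\Lambda]\le x}}\Upsilon_L(M)\,dL . \]
After unfolding the integral over $L$, this is a sum over the sublattices $M^tL^*\subset\Lambda^*$ of rank two. The cross product of a basis of such a sublattice is $r=[L:M\Lambda]$ times a primitive vector of $\Lambda$, and lies within $O(N_1)$ of $\pm Ne_3$. A matrix $1+O(1/T)$ moves it to $\pm Ne_3$. So \eqref{siegel} gives $N_1^3\mathcal J\ll\int\phi^{*2}\Theta$, and it remains to show that
\begin{equation}\label{last}
\int_{X_3}\phi^*(\Lambda)^2\,\Theta(\Lambda)\,d\Lambda\lle\mathcal EN_1^3\Big(1+\frac{T^8}x+\frac{Tx^{2/3}}{Q^2}\Big).
\end{equation}

If $\Upsilon_L\ne0$, then $L^*$ has a primitive vector of length $\asymp\rho$. All non-zero vectors of $L$ and $L^*$ then have length $\gg\min(\rho,1/\rho)$. Consequently $\Theta$ is supported on lattices whose successive minima are $x^{O(1)}$, and we integrate only over these. By Minkowski's theorem and Lemma \ref{mass}, the integral of $\phi^{*2}$ over this set is $\lle\mathcal E$.

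\subsection{The case $\rho\ge1$}

The sum defining $G$ has $O(\rho^2)$ terms of size $\lle1/\rho$, and their slopes are $\gg\rho^{-2}\gg1/T$ apart. The matrix $\operatorname{diag}(s,1/s)$ multiplies all slopes by $s^{-2}$. The matrices in the definition of $G^*$ change the phase only by a constant and by a function with bounded derivatives. So the mean value theorem for exponential sums gives
\begin{equation}\label{radial}
\int_{s\asymp1}G^*\big(\operatorname{diag}(s,1/s)L\big)^2\,ds\lle1\qquad\text{for all }L\in X_2 .
\end{equation}

We drop the condition on the index in $\Theta$ and apply Poisson summation to $M$. The dual variable $M'$ runs over $L^*\otimes\Lambda$, and $\hat\Upsilon_L(M')$ is negligible and rapidly decreasing for
\[ |M'|>R:=x^\varepsilon TN^{-\frac12}. \]
Otherwise the phase of the integral has the form $\tr(g^t\mathsf B)$, where the second column of $\mathsf B$ is $\mathbf b=N^{1/2}M'e_2+O(x^\varepsilon)$. Write $g$ as the product of a rotation, of $\operatorname{diag}(s,1/s)$, and of an upper triangular unipotent matrix. The phase is linear in the unipotent variable, with coefficient $\mathbf g_1\cdot\mathbf b$, where $\mathbf g_1$ is the first column of $g$. We integrate by parts twice in this variable, apply \eqref{radial}, and then integrate over the rotation. The result is
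\[ \hat\Upsilon_L(M')\lle\frac{N_1^3}{1+N^{1/2}|M'e_2|}. \]

The term $M'=0$ contributes $\lle\mathcal EN_1^3$ to \eqref{last}.

A matrix of rank one has the form $M'=\ell w^t$, with $w\in\Lambda$ primitive and $0\neq\ell\in L^*$. As $|\ell|\gg T^{-1/2}$, we have $|w|\ll RT^{1/2}$. The integral over $L$ turns the sum over $\ell$ into an integral over $|\ell|\le R/|w|$. So these terms contribute
\[ \lle N_1^3\sum_{\substack{w\in\Lambda\prim\\|w|\ll RT^{1/2}}}\frac{R^2}{|w|^2}\Big(1+T\frac{|w_2|}{|w|}\Big)^{-1} \]
to $\Theta(\Lambda)$. By Lemma \ref{mass}, their share in \eqref{last} is $\lle\mathcal EN_1^3R^2T^{-1}(RT^{1/2}+1)$.

If $M'$ has rank two, then $M'^tL$ is a sublattice of some index $j$ in $\Lambda\cap v^\perp$, with $v\in\Lambda^*$ primitive and $j|v|\le R^2$. For a fixed sublattice, the integral over $L$ unfolds to one over $\mathrm{SL}_2(\R)$. The projection of $e_2$ to $v^\perp$ has length $\vartheta=|v\times e_2|/|v|$. Let $\mathbf m$ be the image under $M'$ of the unit vector in its direction. In the coordinates given by $\mathbf m$ and a shear, the integral is
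\[ \lle\frac{N_1^3}{j|v|}\int_{|\mathbf m|\le R}\frac R{|\mathbf m|}\,\frac{d\mathbf m}{1+N^{1/2}\vartheta|\mathbf m|}\lle\frac{N_1^3R^2}{j|v|(1+T\vartheta)} . \]
There are $O(j^{1+\varepsilon})$ sublattices of index $j$. So the matrices of rank two contribute
\[ \lle N_1^3\sum_{\substack{v\in\Lambda^*\prim\\|v|\le R^2}}\frac{R^4}{|v|^2(1+T\vartheta)} \]
to $\Theta(\Lambda)$. By Lemma \ref{mass}, their share in \eqref{last} is $\lle\mathcal EN_1^3R^4T^{-1}(R^2+1)$.

Altogether we obtain $\mathcal EN_1^3(1+R^6/T)$. Since $R^6\lle T^9/x$, this proves \eqref{last} for $\rho\ge1$.

\subsection{The case $\rho<1$}

Now $\Xi(L)$ is $\lle\rho^{-2}$ times the number of primitive vectors of length $\asymp\rho$ in $L$. Put
\[ Q_1:=\rho N^{\frac12}=Qx^{-\frac13},\qquad\text{so that}\quad\rho^{-2}=N_1T/Q_1^2\quad\text{and}\quad Q_1\le N_1^2 . \]
Each sublattice counted by $\Theta(\Lambda)$ has a basis $jv,v'$, where $j\le x$ and $v\in\Lambda^*$ is primitive, with
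\begin{equation}\label{slab}
|v|\asymp Q_1/j,\qquad|v_3|\ll|v|/T .
\end{equation}
The vector $v\times v'$ belongs to the lattice $\Lambda\cap v^\perp$, which has covolume $|v|$. Up to sign it lies in a disc of radius $O(N_1/j)$, and it determines the sublattice up to $j$ possibilities. If $w$ denotes a shortest vector of $\Lambda\cap v^\perp$, it follows that
\begin{equation}\label{count}
\Theta(\Lambda)\lle\frac{N_1T}{Q_1^2}\sum_{j\le x}j\sum_v\Big(1+\frac{N_1^2}{jQ_1}+\frac{N_1}{j|w|}\Big).
\end{equation}
By Lemma \ref{mass}, applied to the set \eqref{slab}, the first two terms contribute to \eqref{last} at most
\[ \lle\mathcal EN_1(1+Q_1)\Big(1+\frac{N_1^2}{Q_1}\Big)\ll\mathcal EN_1^3\Big(1+\frac1{Q_1}\Big). \]

The third term in \eqref{count} exceeds the other two only if $|w|\le l_j:=\min(N_1/j,Q_1/N_1)$. In this case we sum over $w$ first. The vector $v$ then lies in a plane lattice of covolume $|w|$, and in a symmetric convex set of area $\ll(Q_1/j)^2(1+T\vartheta)^{-1}$, where $\vartheta=|w\times e_3|/|w|$. As $v$ is primitive, the number of choices is
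\[ \ll1+\frac{Q_1^2}{j^2|w|(1+T\vartheta)} . \]
We apply Lemma \ref{mass} to $w$, and use $l_j\le N_1/j$ and $l_j^2\le Q_1/j$. The contribution to \eqref{last} is
\[ \lle\mathcal E\,\frac{N_1^2T}{Q_1^2}\sum_{j\le x}\Big(l_j^2+l_j+\frac{Q_1^2(l_j+1)}{j^2T}\Big)\lle\mathcal EN_1^3\Big(\frac T{N_1Q_1}+\frac T{Q_1^2}+1\Big). \]
Since $N_1\ge T^{1/2}$, both contributions are $\lle\mathcal EN_1^3(1+T/Q_1^2)$. This proves \eqref{last} for $\rho<1$ and completes the proof of Proposition \ref{low}.

\end{document}
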